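\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Degeneracy loci of Poisson Fano manifolds\\ via the modular flow}
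\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondal conjectured that the locus where a Poisson structure on a Fano manifold has rank at most $2k$ has dimension at least $2k+1$. We prove this bound, for all $k$ and in every dimension, when the transcendental part of the symplectic foliation on a minimal subvariety of the next stratum has big cotangent sheaf. Under a weaker positivity assumption we prove it for $k \leq 1$, provided that this subvariety has irregularity zero. The main step shows that if the bound fails, then the modular vector field integrates to birational symmetries of the transcendental part. We do not prove the conjecture in general.
\end{abstract}

\section{Introduction}

A holomorphic Poisson structure $\pi$ on a complex manifold $X$ of dimension $n$ has \emph{degeneracy loci}
$$D_{2k} = \{x \in X \mid \rk \pi(x) \leq 2k\}.$$
For a general bivector the expected codimension of $D_{2k}$ is $\binom{n-2k}{2}$. In \cite{Bon93} Bondal proposed that on a Fano manifold the Jacobi identity makes these loci much larger:

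\begin{conjecture}\label{conj}
Let $\pi$ be a Poisson structure on a Fano manifold $X$ of dimension $n$. Then $\dim D_{2k} \geq 2k+1$ whenever $0 \leq 2k < n$.
\end{conjecture}

The cases $2k \geq n-2$ are immediate. The closest results that we know of in the literature establish the bound in the following situations:
\begin{enumerate}
\item $n$ odd and $2k = n-3$ (Polishchuk \cite{Pol97});
\item $n$ even and $2k = n-4$ (Gualtieri and Pym \cite{GP13});
\item $n$ odd and $2k = n-5$ (Druel, Pereira, Pym and Touzet \cite{DPPT26});
\item at least one of $D_{2k-2}$ and $D_{2k}$, when these differ (Aza \cite{Aza26}).
\end{enumerate}
In particular the conjecture holds for $n \leq 5$. Bott's vanishing theorem bounds the boundary of a stratum when the modular vector field is tangent to its leaves. When this field is transverse, the method of \cite{DPPT26} uses a closed positive current directed by the foliation. For transcendental leaves of hyperbolic type no such current need exist, and these are the leaves considered here.

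Call an irreducible closed subvariety $Z \subseteq X$ \emph{modular} if all local Hamiltonian and modular vector fields are tangent to it. If $\pi$ has rank $2r > 0$ at its general point, we say that $Z$ has rank $2r$ and put $\partial Z = Z \cap D_{2r-2}$. We call $Z$ \emph{minimal} if every smaller modular subvariety of $Z$ lies in $\partial Z$. Every positive rank attained by $\pi$ is the rank of a minimal subvariety.

The symplectic foliation $\cF$ of $Z$ is the pullback of a purely transcendental foliation $\cB$ along a rational map $\rho\colon Z \dashrightarrow M$ (see Section \ref{sec-alg}). We write $\cH \subseteq \cF$ for the foliation by the fibres of $\rho$, and $h$ for its rank. We say that $\cB$ has \emph{big cotangent sheaf} if $\cB \neq 0$ and, on every smooth projective model of $M$, the sheaf $\Sym^{[a]}\cB^* \otimes A^{-1}$ is generically generated by global sections for some $a > 0$ and some ample $A$. Here $\Sym^{[a]}$ is the reflexive symmetric power.

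\begin{theorem}\label{thm-big}
Let $Z$ be a minimal subvariety of rank $2r$ of a Poisson Fano manifold. If $\cB$ has big cotangent sheaf, then $\dim \partial Z \geq 2r-1$.
\end{theorem}

There is no restriction on $\dim X$, on $r$, or on the codimension of the leaves in $Z$. The second theorem allows $\cB$ to have continuous symmetries. If $\partial Z$ has codimension one in $Z$, then already $\dim\partial Z \geq 2r-1$. Otherwise sheaves on $Z \setminus \partial Z$ have slopes with respect to $-K_X$, and we consider the condition
\begin{equation}\label{neg}
\mu_{\max}(\cF/\cH) < 0,
\end{equation}
which is vacuous if $\cF = \cH$. It holds whenever $\cB$ has big cotangent sheaf (Lemma \ref{lem-big}).

\begin{theorem}\label{thm-neg}
Let $Z$ be a minimal subvariety of rank $2r$ of a Poisson Fano manifold, with $\partial Z$ of codimension at least two. Assume that \eqref{neg} holds and that a resolution of $Z$ has irregularity zero. Then
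$$\dim \partial Z \geq \min\{\,2r-1,\ \max(h,r)+1\,\}.$$
\end{theorem}

For Conjecture \ref{conj} these give:

\begin{corollary}\label{cor}
Let $X$ be a Poisson Fano manifold with $D_{2k} \neq X$, and let $2r$ be the smallest rank greater than $2k$ attained by $\pi$. Then $\dim D_{2k} \geq 2k+1$ as soon as one minimal subvariety $Z$ of rank $2r$ satisfies either
\begin{enumerate}
\item the assumptions of Theorem \ref{thm-big}, or
\item the assumptions of Theorem \ref{thm-neg}, with $k \leq 1$ or $\rk\cB \leq 2$.
\end{enumerate}
For any $k \geq 1$ the assumptions of Theorem \ref{thm-neg} give $\dim D_{2k} \geq k+2$.
\end{corollary}

These results fall short of the full conjecture. They say nothing when $\cF/\cH$ has a subsheaf of non-negative slope, and Theorem \ref{thm-neg} leaves out irregular $Z$.

Section \ref{sec-mod} recalls the modular vector field and the Bott vanishing argument of \cite{Pol97}. In Section \ref{sec-flow} we suppose that $\partial Z$ is too small, and study the Harder--Narasimhan filtration of the symplectic foliation of the anticanonical cone over $Z$. The use of slopes there goes back to Miyaoka \cite{Miy87}, and to Bost \cite{Bos01} and Bogomolov--McQuillan \cite{BM16}. The filtration lifts the modular vector field, which is defined only modulo $\cF$, to a vector field on $M$ with birational flow. In Section \ref{sec-main} we show that such a flow contradicts the assumptions of either theorem. Section \ref{sec-ex} gives examples.

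\section{Modular subvarieties}\label{sec-mod}

We work over $\CC$, and the empty set has dimension $-1$. An open subset is \emph{big} if its complement has codimension at least two. Throughout, $X$ is a Poisson Fano manifold, $L = \omega_X^{-1}$, and $X_f = \{f,-\}$ is the Hamiltonian vector field of $f$.

\subsection{The modular vector field}

A local generator $s$ of $L$ is dual to a volume form. Its \emph{modular vector field} $v_s$ sends a function $g$ to the divergence of $X_g$ with respect to that form. It preserves $\pi$, and
\begin{equation}\label{change}
v_{fs} = v_s + X_f/f
\end{equation}
for any unit $f$ (see \cite{Pol97}, \cite{GP13}). Since the fields $X_f$ and $v_s$ preserve $\pi$, the irreducible components of each $D_{2r}$ are modular. By noetherianity, minimal subvarieties therefore exist in every positive rank attained by $\pi$.

From now on we fix a minimal subvariety $Z$ of rank $2r$ and dimension $d$. We put $U = Z \setminus \partial Z$ and $K = \CC(Z)$. Minimality has the following consequence:
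\begin{itemize}
\item[$(*)$] A Zariski closed subset of $U$ preserved by the local flows of all $X_f$ and $v_s$ is either empty or equal to $U$.
\end{itemize}
Applied to the singular locus, this shows that $U$ is smooth. The Hamiltonian fields span a regular foliation $\cF \subseteq T_U$ of rank $2r$. Let $N = T_U/\cF$.

By \eqref{change} the fields $v_s$ define a section $\xi$ of $N$. They preserve $\cF$, so in a foliation chart $\xi$ comes from a vector field on the local space of leaves. By $(*)$ the section $\xi$ vanishes either everywhere or nowhere.

The next lemma is the Bott vanishing argument used in \cite{Pol97}.

\begin{lemma}\label{lem-bott}
If $\xi = 0$, then $\dim\partial Z \geq 2r-1$.
\end{lemma}
\begin{proof}
The Poisson tensor identifies $\cF^*$ with $\cF$, so $v_s$ corresponds to a local section $a_s$ of $\cF^*$. By \eqref{change} we have $a_{fs} = a_s + (df/f)|_{\cF}$. Thus $c_1(L) \in H^1(U,\Omega^1_U)$ maps to zero in $H^1(U,\cF^*)$, and so comes from $H^1(U,N^*)$. Since $N$ has rank $q = d-2r$, we get $c_1(L)^{q+1} = 0$ in $H^{q+1}(U,\Omega_U^{q+1})$.

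Suppose that $\dim \partial Z \leq 2r-2$. Then $2r-1$ general very ample divisors cut out a smooth projective subvariety of $U$ of dimension $q+1$. On it $c_1(L)^{q+1} \neq 0$, a contradiction.
\end{proof}

\subsection{The algebraic part and slopes}\label{sec-alg}

By \cite{LPT18}, Section 2, there is a dominant rational map $\rho\colon Z \dashrightarrow M$ with irreducible general fibre, and a foliation $\cB$ on $M$, with two properties. First, $\cF = \rho^{-1}\cB$. Second, no algebraic subvariety of positive dimension through a very general point of $M$ is tangent to $\cB$. The subfield $K_0 = \CC(M)$ is algebraically closed in $K$ and is determined by $\cF$. The same holds for any foliation, so a birational symmetry of a foliation preserves the corresponding subfield. We let $\cH \subseteq \cF$ be the saturated subsheaf tangent to the fibres of $\rho$.

Suppose that $\partial Z$ has codimension at least two. Then $U$ is a big open subset of the normalisation $Z^\nu$. Hence regular functions on $U$ are constant, and reflexive sheaves on $U$ have finite-dimensional spaces of sections.

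Fix a very ample power of $L$. Degrees and slopes of sheaves on big open subsets of $U$ are computed on a general complete intersection curve of this power. We use the standard facts that torsion-free sheaves have Harder--Narasimhan filtrations, and that $\mu_{\min}$ and $\mu_{\max}$ are additive on tensor products modulo torsion.

\begin{lemma}\label{lem-big}
Suppose that $\partial Z$ has codimension at least two and that $\cB$ has big cotangent sheaf. Then \eqref{neg} holds. Moreover, let $V_m$ be the space of rational sections of $(\det\cB)^{-m}$ whose pullback is a regular section of $\det(\cF/\cH)^{-m}$ on $U$. Then $V_m$ is finite-dimensional, and for some $m>0$ it maps $M$ birationally onto its image.
\end{lemma}
\begin{proof}
For a given projective model of $M$, only finitely many prime divisors of $U$ have image of codimension at least two. Their valuations restrict to divisorial valuations of $K_0$, which can be extracted by blowing up. We may therefore take $M$ smooth and projective, with no such divisors. Then on a big open subset of $U$ the map $\rho$ is a morphism into the locus where $\cB$ is a subbundle of $T_M$. There $d\rho$ induces a generic isomorphism $\rho^*\cB^* \to (\cF/\cH)^*$.

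It follows that $\Sym^{[a]}(\cF/\cH)^* \otimes \rho^*A^{-1}$ is generically generated by global sections. So every non-zero torsion-free quotient $Q$ of $(\cF/\cH)^*$ satisfies $a\,\mu(Q) \geq \deg \rho^*A$. This degree is positive, because $\rho$ is not constant. This proves \eqref{neg}.

Taking determinants in the definition shows that $(\det\cB)^{-1}$ is big on $M$. The second claim now follows from the inclusions
$$H^0(M,(\det\cB)^{-m}) \subseteq V_m \subseteq H^0(U,\det(\cF/\cH)^{-m}). \qedhere$$
\end{proof}

\section{The modular flow}\label{sec-flow}

Throughout this section we assume that
\begin{equation}\label{small}
\dim\partial Z \leq 2r-2.
\end{equation}
In particular $U$ is big in $Z^\nu$. By Lemma \ref{lem-bott} the section $\xi$ vanishes nowhere. So $\cF$ and the fields $v_s$ span a regular foliation $\cG \subseteq T_U$ of rank $2r+1$. Locally in the analytic topology there is a first integral $\tau$ of $\cF$ with $v_s(\tau) = 1$.

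\subsection{The anticanonical cone}

Let $\widetilde U \to U$ be the $\GG_m$-bundle whose functions of weight $j$ are the sections of $L^j$, and let $E$ be its Euler vector field. By \eqref{change}, the rule $\{s,g\} = s\,v_s(g)$ extends $\pi$ to a $\GG_m$-invariant Poisson structure on $\widetilde U$ (cf.\ \cite{Pol97}). In the trivialisation given by $s$ this structure is $\pi + E \wedge v_s$. Hence its symplectic foliation is the preimage of $\cG$, and
\begin{equation}\label{euler}
X_\tau = -E \quad\text{on } \widetilde U.
\end{equation}

The invariant vector fields tangent to this foliation form a vector bundle $\cA$ on $U$, which sits in an exact sequence
$$0 \to \cO_U\cdot E \to \cA \to \cG \to 0.$$
The bundle $\cA$ carries a Lie bracket and an $\cO_U$-valued symplectic form. By \eqref{euler}, $E^\perp$ is the preimage of $\cF$.

Let $\cP \subset \cA$ be the part of the Harder--Narasimhan filtration with slopes $>0$. Since $\cA \cong \cA^*$, the part with slopes $\geq 0$ is $\cP^\perp$. In particular $\cP \subseteq \cP^\perp$, and $E$ is a section of $\cP^\perp$. The bracket induces $\cO_U$-linear maps
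$$\Lambda^2\cP \to \cA/\cP, \qquad \Lambda^2\cP^\perp \to \cA/\cP^\perp,$$
and both vanish by comparison of slopes. So $\cP$ and $\cP^\perp$ define foliations on $\widetilde U$.

\begin{lemma}\label{lem-euler}
The Euler field $E$ is not a section of $\cP$.
\end{lemma}
\begin{proof}
We may assume that $g = \rk\cP > 0$. We work over the big open set on which $\cP$ is a subbundle. Locally on $\widetilde U$, the first integrals of $\cP^\perp$ are the functions of the Casimirs and of $g$ further functions $f_1,\dots,f_g$. The fields $X_{f_i}$ form a frame of $\cP$. They commute, since $\{f_i,f_j\} = X_{f_i}(f_j) = 0$. If $f$ is any first integral of $\cP^\perp$, then the coefficients of $X_f$ in this frame are constant along $\cP$.

Let $\sigma$ be a non-zero section of $L^j$ on $U$ with $j>0$, viewed as a function on $\widetilde U$. By the previous paragraph, the formula
$$D^m\sigma\,(X_{f_{i_1}},\dots,X_{f_{i_m}}) = X_{f_{i_1}}\cdots X_{f_{i_m}}\sigma$$
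defines a symmetric form on $\cP$ that does not depend on the choice of the $f_i$. It has weight $j$, so it is a holomorphic section of $L^j \otimes \Sym^m\cP^*$ on a big open subset of $Z^\nu$. Such a section is algebraic. Since $\mu_{\min}(\cP) > 0$, it vanishes for $m \gg 0$.

Suppose that $E$ is a section of $\cP$. By \eqref{euler}, $\tau$ is then a first integral of $\cP^\perp$, so the coefficients of $E$ in the frame are constant along $\cP$. Therefore $D^m\sigma(E,\dots,E) = E^m\sigma = j^m\sigma \neq 0$ for every $m$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-K}
On a big open subset $U' \subseteq U$ there are regular foliations $\cK \subset \cK^+ \subseteq \cG$ such that
$$\cK^+ + \cF = \cG, \qquad \cK^+ \cap \cF = \cK, \qquad \rk\cK \geq r, \qquad \mu_{\min}(\cK) \geq 0.$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem-euler}, pairing with $E$ is a non-zero map $\cP^\perp \to \cO_U$. Its image is an ideal sheaf of non-negative degree, so the map is surjective in codimension one. Let $U'$ be a big open set on which it is surjective and $\cP$ is a subbundle. Put
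$$\cK^+ = \cP^\perp/\cO E, \qquad \cK = (\cP^\perp \cap E^\perp)/\cO E.$$
These are foliations and satisfy the first two conditions. The sheaf $\cP + \cO E$ is isotropic of rank $g+1$, where $g=\rk\cP$. Hence $g \leq r$ and $\rk \cK = 2r-g \geq r$.

Finally, let $Q$ be a torsion-free quotient of $\cK$. It is a quotient of $\cP^\perp \cap E^\perp$, so $\cP^\perp$ has a quotient that is an extension of $\cO$ by $Q$. This quotient has the same degree as $Q$. Since $\mu_{\min}(\cP^\perp) \geq 0$, we get $\deg Q \geq 0$.
\end{proof}

\subsection{Integrating the modular vector field}\label{sec-int}

Locally on $U'$ there is a section $w$ of $\cK^+$ with $w \equiv v_s$ modulo $\cF$. It is unique modulo $\cK$. It preserves $\cF$ and $\cK^+$, and hence $\cK$. Let $K_1 \subseteq K$ be the field of rational first integrals of $\cK$. Then $\delta f = w(f)$ is a well-defined derivation of $K_1$.

We integrate $\delta$ using the following theorem of Severi (see \cite{Bar68}): a meromorphic function on a connected analytic neighbourhood of a line in $\PP^d$ is rational.

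Let $\gamma\colon Z^\nu \to \PP^d$ be a finite morphism defined by our very ample power of $L$, and let $C$ be the preimage of a general line. Then $C$ is a smooth irreducible complete curve in $U'$. It can be chosen to miss any given subset of codimension two.

Cover $C$ by finitely many analytic open sets $O_i' \Subset O_i \subseteq U'$, each $O_i$ carrying a field $w_i$ as above. For $|t|$ small the flow of $w_i$ gives maps $\Phi_i^t\colon O_i' \to O_i$.

\begin{lemma}\label{lem-flow}
For small $t \in \CC$ there are automorphisms $\varphi_t$ of $K_1$ such that $\varphi_t f = f\circ\Phi_i^t$ near $C \cap O_i'$ for all $f \in K_1$. They satisfy $\varphi_t\varphi_{t'} = \varphi_{t+t'}$ for small $t$ and $t'$.
\end{lemma}
\begin{proof}
The function $(t,x) \mapsto f(\Phi_i^t x)$ is meromorphic. Its Taylor series in $t$ is $\sum t^m\delta^m f/m!$, which does not depend on $i$. So the functions $f\circ\Phi_i^t$ glue to a meromorphic function $\varphi_t f$ on $\bigcup O_i'$.

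This union contains $O = \gamma^{-1}(O_0)$ for some connected neighbourhood $O_0$ of the line. The set $O$ is connected, because each of its components meets $C$. The meromorphic functions on $O$ thus form a field of degree at most $\deg\gamma$ over those on $O_0$. By Severi's theorem the latter field is $\CC(\PP^d)$. The former contains $K$, which already has degree $\deg \gamma$. Hence $\varphi_t f \in K$.

The flows preserve $\cK$, so $\varphi_t f \in K_1$. The group law can be checked near one point of $C$, where it is that of a local flow. It implies that $\varphi_t$ is invertible.
\end{proof}

\begin{proposition}\label{prop-delta}
Assume \eqref{neg}. Then $h \geq r$ and $K_0 \subseteq K_1$, and $K_0$ is preserved by $\delta$ and by the $\varphi_t$. As a rational vector field on $M$, the derivation $\delta$ preserves $\cB$, is not tangent to $\cB$, and induces the section $\xi$ of $N$. The local fields $w$ preserve $\cH$.
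\end{proposition}
\begin{proof}
By Proposition \ref{prop-K} and \eqref{neg}, the map $\cK \to \cF/\cH$ is zero. So $\cK \subseteq \cH$, which gives $h \geq r$ and $K_0 \subseteq K_1$.

Let $M_1$ be a model of $K_1$, and let $\cB_1$ be the pullback of $\cB$ to $M_1$. The local flows $\Phi^t_i$ preserve $\cF$, so the birational self-map of $M_1$ defined by $\varphi_t$ preserves $\cB_1$. The subfield attached to $\cB_1$ in Section \ref{sec-alg} is $K_0$. Hence $\varphi_t K_0 = K_0$.

For $f \in K_0$ the function $\varphi_t f$ is thus annihilated by $\cH$ for all small $t$. Differentiating in $t$ shows that $\delta f \in K_0$. It follows that $[w,\cH]$ annihilates $K_0$, so $w$ preserves $\cH$. The remaining claims hold because $d\rho(w) = \delta$, the field $w$ preserves $\cF$, and $w$ represents $\xi \neq 0$.
\end{proof}

\subsection{Linearising the flow}

\begin{definition}
We call $\delta$ \emph{linear} if there is a model $M \subseteq \PP^l$ of $K_0$ on which $\delta$ is the restriction of a global vector field of $\PP^l$.
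\end{definition}

\begin{proposition}\label{prop-lin}
The field $\delta$ is linear in each of the following cases:
\begin{enumerate}
\item $\cB$ has big cotangent sheaf;
\item \eqref{neg} holds and a resolution of $Z$ has irregularity zero.
\end{enumerate}
\end{proposition}
\begin{proof}
In the first case \eqref{neg} holds by Lemma \ref{lem-big}, so Proposition \ref{prop-delta} applies. The holomorphic fields $w$ preserve $\cF$ and $\cH$, so their Lie derivatives preserve regular sections of $\det(\cF/\cH)^{-m}$ on $U'$. Since $U'$ is big, the Lie derivative along $\delta$ preserves the space $V_m$ of Lemma \ref{lem-big}. For suitable $m$, the image of $M$ under $V_m$ is the required model.

Now consider the second case. Call a divisor on $U$ \emph{vertical} if none of its components dominates $M$. We first show that the group $\Lambda$ of vertical divisors modulo $\divi(K_0^*)$ is countable. It maps to $\Pic U$, which is a quotient of the finitely generated Picard group of a resolution of $Z$. An element of the kernel is the divisor of a unit on the generic fibre of $\rho|_U$. By \cite{Ros57}, the units on a geometrically integral variety over $K_0$ form a finitely generated group modulo $K_0^*$. So the kernel is countable too.

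For a finite-dimensional subspace $0 \neq V \subset K_0$, let $P_V$ be the smallest divisor on $U$ with $\divi(f) + P_V \geq 0$ for all non-zero $f \in V$. It is vertical. For a vertical divisor $P$ put
$$\Gamma(P) = \{f \in K_0^* \mid \divi(f) + P \geq 0\} \cup \{0\}.$$
An effective divisor has multiplicity at most its degree at every point of $U$. Hence $\dim\Gamma(P)$ is bounded in terms of $\deg P$.

Call $V$ \emph{generating} if the ratios of its elements generate $K_0$. Among the generating subspaces with a given value of $\deg P_V$, choose one of maximal dimension. Any such maximal subspace satisfies $V = \Gamma(P_V)$.

Carry out the construction of Section \ref{sec-int} with $C$ and the $O_i$ disjoint from the base locus of $V \subseteq H^0(U,\cO(P_V))$, which has codimension at least two. Let $f_0,\dots,f_l$ be a basis of $V$. For small $t$ the space $\varphi_t V$ has no base points on $C$. The maps
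$$[\varphi_t f_0 : \dots : \varphi_t f_l] \colon C \to \PP^l$$
vary continuously with $t$, so $\deg P_{\varphi_t V} = \deg P_V$. The space $\varphi_t V$ is generating and has the same dimension as $V$. It is therefore maximal as well, and $\varphi_t V = \Gamma(P_{\varphi_t V})$.

Since $\Lambda$ is countable, the divisors $P_{\varphi_t V}$ have the same class for all $t$ in some uncountable set. This set contains one of its accumulation points, say $t_0$. Applying $\varphi_{-t_0}$, we find non-zero $t_1, t_2, \ldots$ tending to $0$ with
$$\varphi_{t_i}V = g_i V \quad\text{for some } g_i \in K_0^*.$$

Let $\psi = [f_0:\dots:f_l]$, and let $\Phi^t$ be the local flow on a small open set meeting $C$. Choose $l+2$ points of this set whose images under $\psi$ are in general position. For small $t$ there is a unique $B_t \in \mathrm{PGL}_{l+1}$ such that $\psi\circ\Phi^t = B_t\circ\psi$ at these points, and it is holomorphic in $t$. For $t = t_i$ this equality holds on the whole open set. By the identity theorem it holds there for all small $t$. Differentiating at $t=0$ shows that $\delta$ is linear.
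\end{proof}

\begin{lemma}\label{lem-eta}
Assume \eqref{neg} and that $\delta$ is linear. Then $K_0 = K'(u)$ for a subfield $K'$ and an element $u$ transcendental over $K'$, with the following property. One of the actions
$$\GG_a\colon u \mapsto u+t, \qquad \GG_m\colon u \mapsto tu,$$
fixing $K'$, preserves both $\cB$ and $\delta$, and its generator $\eta = \partial_u$ or $\eta = u\partial_u$ is not tangent to $\cB$.
\end{lemma}
\begin{proof}
Let $G \subseteq \mathrm{PGL}_{l+1}$ be the Zariski closure of the flow of $\delta$. It is a connected commutative linear algebraic group, and it preserves $M$, $\cB$ and $\delta$. It is a product of copies of $\GG_a$ and $\GG_m$. Since $\delta$ is not tangent to $\cB$, the generator of one of these factors is not tangent to $\cB$ either.

After dividing this factor by a finite subgroup, we may assume that it acts generically freely. By Rosenlicht's cross-section theorem \cite{Ros56}, a variety with a generically free action of $\GG_a$ or $\GG_m$ is equivariantly birational to the product of the group and the quotient.
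\end{proof}

\section{Main results}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-big}]
Suppose that \eqref{small} holds. By Lemma \ref{lem-big} and Proposition \ref{prop-lin} we can apply Lemma \ref{lem-eta}. Let $M'$ be a smooth projective model of $K'$, and take $M = M' \times \PP^1$ with coordinate $u$ on the second factor.

The invariant rational vector fields on $M$ are the fields $b + c\,\eta$, where $b$ is a rational vector field on $M'$ and $c \in K'$. The foliation $\cB$ is invariant, so it has a rational frame of such fields $b_i + c_i\eta$. Since $\eta$ is not tangent to $\cB$, the $b_i$ are generically independent. The frame is therefore regular and independent at every point of a general fibre $\{m'\} \times \PP^1$.

So $\cB$ is trivial on these fibres, and every section of $\Sym^{[a]}\cB^* \otimes A^{-1}$ with $A$ ample vanishes on them. This contradicts the assumption on $\cB$.
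\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-neg}]
We may assume \eqref{small}. Then $h \geq r$ by Proposition \ref{prop-delta}, so it suffices to show that $\dim\partial Z \geq h+1$. Suppose instead that $\dim\partial Z \leq h$.

Take $K'$, $u$ and $\eta$ as in Lemma \ref{lem-eta}, which applies by Proposition \ref{prop-lin}. Put $\alpha = du$ in the additive case and $\alpha = du/u$ in the multiplicative case. Let $\rho'\colon Z \dashrightarrow M'$ be the map defined by $K' \subset K$. Its general fibre has dimension $h+1$. We construct a non-constant regular function on $U$ in four steps.

\medskip
\emph{Step 1: There are a subbundle $\cE \subseteq T_U$ containing $\cG$ and a regular map $\theta\colon \cE \to \cO_U$ with the following property. On a dense open subset $U_0\subseteq U$, the bundle $\cE$ is the preimage of a distribution $\cE'$ on $M'$, and $\alpha|_{\cE} - \theta$ is the pullback of a linear form on $\cE'$.}

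The field $\eta$ induces a non-zero rational section of $N$. It preserves $\cB$ and commutes with $\delta$. In a foliation chart of $\cF$ this section is therefore a meromorphic vector field on the local space of leaves, commuting with $\xi$. Its polar locus is thus preserved by all $X_f$ and $v_s$, and is empty by $(*)$. For the same reason $\eta$ has no zeros as a section of $N$, and the sections $\xi$ and $\eta$ are either everywhere independent or everywhere proportional.

Let $\cE$ be the preimage in $T_U$ of the subbundle of $N$ spanned by $\xi$ and $\eta$. Define $\theta$ by $\theta|_{\cF} = 0$ and $\theta(\eta) = 1$, and in the independent case also $\theta(\xi) = 0$.

Both $\cE$ and $\theta$ are pulled back from $M$, where they are invariant under the group of Lemma \ref{lem-eta}. The form $\alpha$ is invariant too, and $\alpha - \theta$ vanishes on $\eta$. So $\cE$ and $\alpha-\theta$ descend to $M'$. We choose $U_0$ so that, in addition, $\rho'$ is a smooth morphism on it and $u$ is a unit on it.

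\medskip
\emph{Step 2: There is an irreducible complete subvariety $H \subset U$ which meets $U_0$, such that $\rho'|_H$ is dominant and generically finite.}

A general linear section of $Z$ of codimension $h+1$ misses $\partial Z$. It meets a given fibre of $\rho'|_{U_0}$ transversally in a non-empty finite set. Take for $H$ a component through one of these points.

\medskip
Since $K'$ is algebraically closed in $K$, the ring $K \otimes_{K'} \CC(H)$ is a field, of some finite degree $m$ over $K$. Let $W$ be a normal projective model of it with morphisms $p\colon W \to Z$ and $p'\colon W \to H$. Define
$$\vartheta = p^*u - p'^*u \qquad\text{or}\qquad \vartheta = p^*u/p'^*u$$
in the additive and the multiplicative case respectively.

\medskip
\emph{Step 3: Let $\Delta \subset W$ be a prime divisor dominating a prime divisor $B \subset U$. Then $\vartheta$ has no pole along $\Delta$.}

Let $a$ be a tangent vector at a general point of $W$ with $dp(a) \in \cE$. We have $\rho' p = \rho' p'$, so Step 1 gives $dp'(a) \in \cE$ and
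\begin{equation}\label{diff}
(p^*\alpha - p'^*\alpha)(a) = \theta(dp(a)) - \theta(dp'(a)).
\end{equation}
The left-hand side is $a(\vartheta)$ in the additive case and $a(\vartheta)/\vartheta$ in the multiplicative case.

By $(*)$ the foliation $\cG$ is not tangent to $B$, and hence neither is $\cE$. Near a general point of $\Delta$, choose analytic coordinates in which
$$p(\zeta,y) = (\zeta^e,y), \qquad \Delta = \{\zeta = 0\}.$$
Choose a local section $b$ of $\cE$ transverse to $B$, and let $a$ be $\zeta^{e-1}$ times the lift of $b$ to $W$. Then $a$ is a holomorphic vector field transverse to $\Delta$, and $dp(a)$ is a holomorphic section of $p^*\cE$.

Since $p'$ maps all of $W$ into $U$, the image $dp'(a)$ is a holomorphic section of $p'^*T_U$. It lies generically in the subbundle $p'^*\cE$, and so it lies there everywhere. The right-hand side of \eqref{diff} is therefore holomorphic. If $\vartheta$ had a pole along $\Delta$, then both $a(\vartheta)$ and $a(\vartheta)/\vartheta$ would have one. This proves the claim.

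\medskip
\emph{Step 4: There is a non-constant regular function on $U$.}

Let $\hat u \in K$ be the trace of $\vartheta$ in the additive case and its norm in the multiplicative case. Then
$$\hat u = m\,u - c \quad\text{with } c\in K', \qquad\text{or}\qquad \hat u = u^m/c \quad\text{with } c \in K'^*.$$
In both cases $\hat u$ is not constant, since $u$ is transcendental over $K'$. The map $p$ is finite over the generic point of each prime divisor of $U$. By Step 3, $\hat u$ has no pole along any such divisor, so it is regular on $U$.

This is impossible, because $U$ is big in the normal projective variety $Z^\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the choice of $r$ we have $r \geq k+1$ and $\partial Z \subseteq D_{2r-2} = D_{2k}$. The first case is now Theorem \ref{thm-big}.

Theorem \ref{thm-neg} gives $\dim D_{2k} \geq \min\{2k+1,k+2\}$. This equals $2k+1$ for $k \leq 1$ and $k+2$ for $k \geq 1$. If $\rk \cB = 2r-h \leq 2$, then $h+1 \geq 2r-1$, and the theorem gives $\dim D_{2k} \geq 2r-1\geq 2k+1$.
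\end{proof}

\section{Examples}\label{sec-ex}

Let $v$ be a very general homogeneous quadratic vector field in the variables $x_0,x_1,x_2$. It defines a foliation $\cB$ of degree two on $\PP^2$, with seven reduced singular points and $\cB^* = \cO(1)$. By Jouanolou's theorem \cite{Jou79} it has no invariant algebraic curve. Sections of powers of $\cB^*$ remain regular under blow-ups of a foliation with reduced singularities. So $\cB$ has big cotangent sheaf.

The bivector $\partial_{x_3}\wedge v$ defines a Poisson structure on $\PP^3$. Its symplectic foliation is the pullback of $\cB$ under the projection from $[0:0:0:1]$. Its zero locus consists of the seven lines over the singular points of $\cB$. Every two-dimensional leaf is Zariski dense, so $Z = \PP^3$ is minimal, with $r = h = 1$. Here $\dim\partial Z = 1$, and the bound of Theorem \ref{thm-big} is attained.

Now take the product of this structure with the Poisson structure on $\PP^2$ that vanishes on a cubic $\Gamma$. If $\Gamma$ has a node $o$, then $\PP^3 \times \{o\}$ is a minimal subvariety in a non-open stratum, and Theorem \ref{thm-big} applies to it. If $\Gamma$ is smooth, then $\PP^3 \times \Gamma$ is minimal and satisfies \eqref{neg}, and $\xi$ is the translation field of $\Gamma$. Neither theorem covers this subvariety, although its boundary has dimension two.

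\begin{thebibliography}{DPPT26}

\bibitem[Aza26]{Aza26}
D.~Aza, \emph{A note on Bondal's conjecture}, preprint arXiv:2604.07217 (2026).

\bibitem[Bar68]{Bar68}
W.~Barth, \emph{Fortsetzung meromorpher Funktionen in Tori und komplex-projektiven R\"aumen}, Invent. Math. \textbf{5} (1968), 42--62.

\bibitem[BM16]{BM16}
F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in Foliation Theory in Algebraic Geometry, Springer, 2016, 21--51.

\bibitem[Bon93]{Bon93}
A.~Bondal, \emph{Non-commutative deformations and Poisson brackets on projective spaces}, preprint MPI 93-67 (1993).

\bibitem[Bos01]{Bos01}
J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem[DPPT26]{DPPT26}
S.~Druel, J.~V.~Pereira, B.~Pym and F.~Touzet, \emph{Bondal's conjecture in dimension five}, preprint arXiv:2606.03424 (2026).

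\bibitem[GP13]{GP13}
M.~Gualtieri and B.~Pym, \emph{Poisson modules and degeneracy loci}, Proc. London Math. Soc. \textbf{107} (2013), 627--654.

\bibitem[Jou79]{Jou79}
J.-P.~Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem[LPT18]{LPT18}
F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018), 1327--1380.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. \textbf{46} (1987), 245--268.

\bibitem[Pol97]{Pol97}
A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. \textbf{84} (1997), 1413--1444.

\bibitem[Ros56]{Ros56}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Ros57]{Ros57}
M.~Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. \textbf{43} (1957), 25--50.

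\end{thebibliography}
\end{document}
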